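# A short proof of existence for monotone elliptic systems with a nonlinear interface condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bathory, Bulíček and Souček proved existence for monotone elliptic systems with a nonlinear jump condition in nonreflexive Musielak–Orlicz spaces. They assume that the growth function is doubling, that its conjugate is doubling, or that the constitutive law has a potential. We show that all three hypotheses imply one pointwise inequality, and that this inequality yields a solution as a common point of a family of convex sets. One short argument covers all cases, in both the potential and the flux formulation, and allows the hypotheses to be mixed. We also show that the uniqueness assertion fails if only a potential is assumed.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, cut by an interface $\Gamma$ into two Lipschitz domains $\Omega_1,\Omega_2$. Its boundary consists of a Neumann part $\Gamma_N$ and a Dirichlet part $\Gamma_D$, and $\Gamma_D$ meets each $\partial\Omega_i$ in a set of positive surface measure. The problem of [1] is to find $\phi:\Omega\to\mathbb R^N$ with

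$$
\begin{aligned}
\operatorname{div}h(x,\nabla\phi)&=0 \ \text{ in }\Omega, &\qquad h(x,\nabla\phi)\cdot n&=b(x,[\phi])\ \text{ on }\Gamma,\\
\phi&=\phi_0\ \text{ on }\Gamma_D, & h(x,\nabla\phi)\cdot n&=j_0\cdot n\ \text{ on }\Gamma_N .
\end{aligned}
$$

The gradient is taken separately in $\Omega_1$ and $\Omega_2$. On $\Gamma$ the normal $n$ points into $\Omega_2$, and $[\phi]$ is the trace from $\Omega_2$ minus the trace from $\Omega_1$. In the flux formulation the unknown is a divergence-free field $j$, and the laws are written as $\nabla\phi=f(x,j)$ and $[\phi]=g(x,j\cdot n)$.

### Orlicz spaces

Let $S$ be the disjoint union of $\Omega$, with Lebesgue measure, and $\Gamma$, with surface measure. A *field* on $S$ takes values in $\mathbb R^{d\times N}$ on $\Omega$ and in $\mathbb R^N$ on $\Gamma$. Unlabelled integrals are over $S$, and we suppress the dependence on the point of $S$.

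Let $M=(\Phi,\Psi)$ be an $N$-function on $S$. That is, $M\ge0$ is Carathéodory, even and convex, and $M(\xi)/|\xi|$ tends to $0$ at $0$ and to $\infty$ at $\infty$. Let $M^*$ be its convex conjugate. As in [1, §2.1], where it is implicit in the definition and stated properties of the spaces, $M(\xi)$ and $M^*(\xi)$ are integrable for constant $\xi$.

The space $L^M$ consists of the fields $v$ with $\int M(\lambda v)<\infty$ for some $\lambda>0$. The subspace $E^M$ is defined by requiring this for all $\lambda>0$. We use the following standard facts, for both $M$ and $M^*$ (see [12] and [4, Ch. 3]).

* **(F1)** $L^M\subset L^1$ is a Banach space, with $\|v\|\le 1+\int M(v)$. The space $E^M$ is the closure of $L^\infty$ and is separable.
* **(F2)** $L^M=(E^{M^*})^*$ under the pairing $\int u\cdot v$. "Weak\*" refers to this duality.
* **(F3)** Write $M\in\Delta_2$ if $M(2\xi)\le cM(\xi)$ for $|\xi|>R$, with constants $c,R$. Then for every $\lambda$ we have $M(\lambda\xi)\le c_\lambda M(\xi)+m_\lambda$ with $m_\lambda\in L^1$. In particular $L^M=E^M$.
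* **(F4)** If $H\ge0$ is Carathéodory and convex, then $v\mapsto\int H(v)$ is weak\* lower semicontinuous on $L^M$.

For (F4), the functional is lower semicontinuous on $L^1$ by Fatou's lemma, hence weakly so by convexity. The inclusion $L^M\to L^1$ is weak\*-to-weak continuous because $L^\infty\subset E^{M^*}$.

A Carathéodory map $A$ is *admissible for $M$* if it is monotone, $A(0)=0$, and for some constants $\alpha\in(0,1]$ and $C\ge 0$

$$
e(\xi):=A(\xi)\cdot\xi\ \ge\ \alpha\big(M(\xi)+M^*(A(\xi))\big)-C. \tag{1}
$$

Assumptions (A1)–(A2) of [1] say that $(h,b)$ is admissible for $M$. Their starred versions say that $(f,g)$ is admissible for $M^*$.

### Solutions

Let $W$ be the space of maps $q:\Omega\to\mathbb R^N$ that are $W^{1,1}$ on each $\Omega_i$ and vanish on $\Gamma_D$. Put $Dq=(\nabla q,[q])$ and

$$
\begin{aligned}
P&=\{q\in W: Dq\in L^M\}, & EP&=\{q\in W: Dq\in E^M\},\\
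X&=\Big\{\tau\in L^{M^*}:\int\tau\cdot Dq=0\ \ \forall q\in EP\Big\}, & EX&=X\cap E^{M^*}.
\end{aligned}
$$

Let $BP$ consist of the $q\in P$ for which $Dq$ is the weak\* limit of a sequence in $D(EP)$. Let $BX$ consist of the weak\* limits of sequences in $EX$.

These are the spaces of [1]. Indeed, test $\tau=(\tau_\Omega,\tau_\Gamma)\in X$ with $q=\varphi\chi_{\Omega_1}$, where $\varphi$ is Lipschitz and vanishes on $\partial\Omega$. This gives $\int_\Gamma\tau_\Gamma\cdot\varphi=\int_{\Omega_1}\tau_\Omega\cdot\nabla\varphi$, so $\tau_\Gamma$ is the normal trace of $\tau_\Omega$.

The data are $\phi_0\in W^{1,1}(\Omega;\mathbb R^N)$ with $\nabla\phi_0\in E^\Phi$, and a divergence-free $j_0\in E^{\Phi^*}$ with $j_0\cdot n=0$ on $\Gamma$. Thus $D\phi_0=(\nabla\phi_0,0)\in E^M$ and $J_0:=(j_0,0)\in E^{M^*}$.

For $A=(h,b)$, a map $\phi\in\phi_0+P$ is a *weak solution* if $A(D\phi)\in L^{M^*}$ and

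$$
\int (A(D\phi)-J_0)\cdot Dq=0\qquad\forall q\in EP. \tag{W}
$$

It is a *variational weak solution* if

$$
\int (A(D\phi)-J_0)\cdot D(\phi-\phi_0-q)\le0\qquad\forall q\in EP. \tag{V}
$$

In the flux problem $A=(f,g)$, and the unknown is $J=(j,j\cdot n)\in J_0+X$. A weak solution has $A(J)\in L^M$, and (W) and (V) become

$$
\int (A(J)-D\phi_0)\cdot\tau=0,\qquad \int (A(J)-D\phi_0)\cdot(J-J_0-\tau)\le0\qquad\forall\tau\in EX .
$$

Consider the two hypotheses

* **(Δ)** $M\in\Delta_2$ or $M^*\in\Delta_2$;
* **(Π)** $A=\nabla_\xi F$ for some potential $F$.

**Theorem 1** ([1, Theorems 3.1 and 3.3]). *Let $A=(h,b)$ be admissible for $M$.*

*(i) Under (Δ) there is a weak solution $\phi\in\phi_0+BP$, and it satisfies (W) and (V) for all $q\in BP$. If $h$ is strictly monotone, it is the only weak solution in $\phi_0+BP$.*

*(ii) Under (Π) there is a variational weak solution $\phi\in\phi_0+P$ that is also a weak solution.*

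*If $A=(f,g)$ is admissible for $M^*$, the same statements hold for the flux problem, with $J_0,X,BX,f$ in place of $\phi_0,P,BP,h$.*

In [1] the uniqueness sentence is printed after both parts, but it is proved and used only under (Δ). Section 6 shows that it is false under (Π) alone.

## 2. Previous work and what is new

Existence theory in nonreflexive Orlicz spaces goes back to Donaldson and Gossez (see [7]). For $x$-dependent anisotropic $M$, see [9] and [4]. Bulíček, Gwiazda, Kalousek and Świerczewska-Gwiazda [3] treat strictly monotone Dirichlet problems under (Δ), with a separate dual argument when $M\in\Delta_2$. Chlebicka, Karppinen and Li [5] give a direct Galerkin proof for scalar equations without (Δ). They assume modular density of smooth functions, which Theorem 1 does not.

The simplest earlier proof of Theorem 1 that I know is the original one [1]. It consists of two different arguments.

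* Under (Δ), it constructs Galerkin approximations by Brouwer's theorem and takes weak\* limits of the approximations and of their images under $A$. It then proves an energy identity, separately for each half of (Δ), and identifies the nonlinear limit by a two-level truncation.
* Under (Π), it minimises the energy and then justifies the Euler–Lagrange inequality.

What is new here is the following.

1. **One proof for all cases.** Each hypothesis implies the pointwise inequality (H) below in a few lines, and (H) alone gives existence (Theorem 4). There are no approximate solutions, no fixed point theorem, no energy identity and no nonlinear weak limit to identify. The flux problem is a second instance of the same theorem.
2. **A more general existence result.** The hypotheses may differ between $\Omega_1$, $\Omega_2$ and $\Gamma$ (Section 5).
3. **A counterexample** to uniqueness under (Π) alone (Section 6).

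The complete proof of Theorem 1 is in Sections 3 and 4.

Several ideas are borrowed. Solving a monotone inequality by intersecting convex sets and then moving along a segment is Minty's method [11], in the form given by Granas and Lassonde [8, 10]. The function $G$ below is the Fitzpatrick function [6] of $A$ at $(\eta,0)$, and bounds on such suprema go back to Brezis and Haraux [2]. Restricting to sets where a field is bounded is standard in the Orlicz theory.

Minty's method does not apply directly, because $z\mapsto\int A(v)\cdot z$ need not be weak\* continuous, or even defined. The point of this paper is that (H) supplies an integrable lower bound that replaces this continuity.

## 3. An abstract existence theorem

Let $A$ be admissible for $M$. Below, $c$ denotes a constant and $m$ an integrable function. Both may change from line to line, and neither depends on $\xi$, $\eta$ or $z$.

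Define

$$
G(\eta)=\sup_\xi A(\xi)\cdot(\eta-\xi),\qquad\text{so that}\qquad A(\xi)\cdot(\xi-\eta)\ge -G(\eta). \tag{2}
$$

The function $G$ is convex. It is measurable on $S$, since rational $\xi$ suffice. The choice $\xi=\eta$ shows that $G\geq0$. Young's inequality $A(\xi)\cdot\eta\le\alpha M^*(A(\xi))+\alpha M(\eta/\alpha)$ and (1) give

$$
G(\eta)\le\alpha M(\eta/\alpha)+C. \tag{3}
$$

So $G$ is finite and Carathéodory, and $G(w)\in L^1$ for every $w\in E^M$.

**Lemma 2.** *Each of (Δ) and (Π) implies:*

$$
\text{for every }\theta\in(0,1)\text{ there are } c\ge 0,\ m\in L^1\text{ with }\quad G(\theta\eta)\le c\,e(\eta)+m\quad\text{for all }\eta. \tag{H}
$$

*Proof.* If $M\in\Delta_2$, combine (3), (F3) and (1).

If $M^*\in\Delta_2$, put $\delta=(1-\theta)\alpha$. Monotonicity, (1) and Young's inequality give

$$
\begin{aligned}
A(\xi)\cdot(\theta\eta-\xi)&=\theta A(\xi)\cdot(\eta-\xi)-(1-\theta)e(\xi)\\
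&\le\theta A(\eta)\cdot(\eta-\xi)-\delta M(\xi)+C\\
&\le\theta e(\eta)+\delta M^*(\theta A(\eta)/\delta)+C .
\end{aligned}
$$

Now apply (F3) to $M^*$ and use (1).

If $A=\nabla F$, normalise $F(0)=0$. Then $F$ is convex because $A$ is monotone, and $F\ge0$ because $A(0)=0$. Hence $A(\xi)\cdot(\eta-\xi)\le F(\eta)-F(\xi)\le F(\eta)$. So $G\le F$, and $G(\theta\eta)\le F(\theta\eta)\le F(\eta)\le e(\eta)$. ∎

The next lemma is the elementary convex case of the Knaster–Kuratowski–Mazurkiewicz principle. We include the proof from [8, 10].

**Lemma 3.** *Let $K$ be a subset of a Hausdorff topological vector space. Let $Z_v$, $v\in K$, be closed convex sets, at least one of them compact. Suppose that $\operatorname{conv}\{v_1,\dots,v_n\}\subset\bigcup_i Z_{v_i}$ for all $v_1,\dots,v_n\in K$. Then $\bigcap_{v\in K}Z_v\neq\emptyset$.*

*Proof.* Let $\Sigma=\operatorname{conv}\{v_1,\dots,v_n\}$, with a Euclidean distance. By compactness it suffices to show that the sets $Y_i=Z_{v_i}\cap\Sigma$ have a common point. We use induction on $n$; the case $n=1$ is the hypothesis.

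Let $y$ minimise $\rho=\max_i\operatorname{dist}(\cdot,Y_i)$ on $\Sigma$. After relabelling, $y\in Y_n$. By induction there is $y'\in Y_1\cap\dots\cap Y_{n-1}$. At $(1-t)y+ty'$ the first $n-1$ distances are at most $(1-t)\rho(y)$, and the last is at most $t|y-y'|$. For small $t>0$ this contradicts minimality unless $\rho(y)=0$. ∎

**Theorem 4.** *Let $A$ be admissible for $M$ and satisfy (H). Let $U\subset L^M$ be a weak\* closed subspace, $u_0\in E^M$ and $\ell\in E^{M^*}$. Then there is $u\in u_0+U$ with $A(u)\in L^{M^*}$ such that, for all $\zeta\in U\cap E^M$,*

$$
\int(A(u)-\ell)\cdot(u-u_0-\zeta)\le0\qquad\text{and}\qquad\int(A(u)-\ell)\cdot\zeta=0. \tag{4}
$$

*Proof.* The set $K=\{v\in u_0+U: G(v)\in L^1\}$ is convex and contains $u_0+(U\cap E^M)$. For $z\in L^M$ and $v\in K$ put

$$
B(z,v)=\int(A(z)-\ell)\cdot(z-v)\in(-\infty,\infty].
$$

This is well defined, since by (2) the integrand has an integrable lower bound. Let $C_v=\{z\in K:B(z,v)\le0\}$, and let $Z_v\subset u_0+U$ be the weak\* closed convex hull of $C_v$.

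*Step 1: the sets $Z_v$ have a common point.* Let $z=\sum\lambda_iv_i$ be a convex combination of points of $K$, with all $\lambda_i>0$. Then $\sum\lambda_iB(z,v_i)=0$, because the integrands cancel pointwise. So $z\in C_{v_i}$ for some $i$.

By Young's inequality and (1),

$$
A(z)\cdot u_0+\ell\cdot z\le\tfrac\alpha2\Big(M^*(A(z))+M(z)+M(\tfrac2\alpha u_0)+M^*(\tfrac2\alpha\ell)\Big)\le\tfrac12e(z)+m .
$$

Therefore

$$
\int e(z)\le 2B(z,u_0)+c\qquad\text{for all }z\in L^M. \tag{5}
$$

By (5), (1) and (H), the functionals $\int M(z)$ and $\int G(\theta z)$, for each fixed $\theta\in(0,1)$, are bounded on $C_{u_0}$. By convexity and (F4) they are bounded on $Z_{u_0}$. In particular $Z_{u_0}$ is weak\* compact, by Banach–Alaoglu. Lemma 3 gives a point

$$
u\in\bigcap_{v\in K}Z_v,\qquad\text{and}\qquad G(\theta u)\in L^1\ \text{ for all }\theta\in(0,1).
$$

*Step 2: this point is a solution.* Fix $w=u_0+\zeta$ with $\zeta\in U\cap E^M$. For $t\in(0,1)$ let $v=(1-t)u+tw$. Then $v\in K$, because for $\theta=\frac{1-t}{1-t/2}$ convexity gives

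$$
G(v)\le(1-\tfrac t2)\,G(\theta u)+\tfrac t2\,G(2w)\in L^1 .
$$

Let $S_k=\{|A(v)|\le k\}$. For $z\in C_v$, use monotonicity on $S_k$ and (2) on its complement to get

$$
\int_{S_k}A(v)\cdot(z-v)-\int\ell\cdot(z-v)\ \le\ \int_{S\setminus S_k}G(v). \tag{6}
$$

The left side is affine and weak\* continuous in $z$. So (6) holds on $Z_v$, and in particular for $z=u$.

Now $u-v=\frac t{1-t}(v-w)$ and $A(v)\cdot(v-w)\ge-G(w)\in L^1$. Let $k\to\infty$ in (6), using monotone convergence on the left and $G(v)\in L^1$ on the right. We obtain

$$
\int(A(v)-\ell)\cdot(v-w)\le0 .
$$

This integrand is at least $-G(w)-|\ell\cdot(u-w)|$ for every $t$. Letting $t\to0$, Fatou's lemma gives $B(u,w)\le0$. This is the inequality in (4).

For $\zeta=0$, (5) and (1) now give $M^*(A(u))\in L^1$. So $A(u)\in L^{M^*}$, and the integrals in (4) are finite. Replacing $\zeta$ by $\lambda\zeta$ in the inequality and letting $\lambda\to\pm\infty$ gives the equality. ∎

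## 4. Proof of Theorem 1

By the trace and Poincaré inequalities on $\Omega_1$ and $\Omega_2$, the map $D:W\to L^1(S)$ is bounded and bounded below. So $DW$ is closed in $L^1$, hence weakly closed. It follows that $DP=DW\cap L^M$ is weak\* closed. The space $X$ is weak\* closed because it is the annihilator of a subspace of $E^M$.

Make the following substitutions.

| Problem | $N$-function | $A$ | $U$ | test space $V$ | $u_0$ | $\ell$ | $u$ |
|---|---|---|---|---|---|---|---|
| potential | $M$ | $(h,b)$ | $DP$ | $D(EP)$ | $D\phi_0$ | $J_0$ | $D\phi$ |
| flux | $M^*$ | $(f,g)$ | $X$ | $EX$ | $J_0$ | $D\phi_0$ | $J$ |

Since (Δ) is symmetric in $M$ and $M^*$, we may write $M$ for the $N$-function of either row. In both rows $V=U\cap E^M$, and (4) is exactly (V) and (W).

**Part (ii)** is now Lemma 2 and Theorem 4.

**Part (i).** Let $\overline V\subset U$ be the weak\* closure of $V$. Under (Δ):

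* **(a)** every element of $\overline V$ is the weak\* limit of a sequence in $V$, so $\overline V$ is $D(BP)$, respectively $BX$;
* **(b)** every $\sigma\in L^{M^*}$ that annihilates $V$ also annihilates $\overline V$.

If $M\in\Delta_2$, both are trivial, since $V=U=\overline V$. If $M^*\in\Delta_2$, then $L^{M^*}=E^{M^*}$, which gives (b). In this case $L^M$ is the bidual of $E^M$, and $\overline V=V^{\perp\perp}$ is the bidual of $V$. By Goldstine's theorem, each of its elements lies in the weak\* closure of a bounded subset of $V$. Bounded sets are weak\* metrisable because $E^{M^*}$ is separable. This gives (a).

Apply Lemma 2 and Theorem 4 with $\overline V$ in place of $U$. By (a), we get a weak solution $u$ in the stated class. By (b), $A(u)-\ell$ annihilates $\overline V$. So (W) and (V) hold, both with equality, for all test fields in $\overline V$.

Finally, let $u_1,u_2\in u_0+\overline V$ be weak solutions. By (b),

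$$
\int(A(u_1)-A(u_2))\cdot(u_1-u_2)=0 .
$$

The integrand is nonnegative, so strict monotonicity on $\Omega$ gives $u_1=u_2$ on $\Omega$. In the potential problem, Poincaré's inequality then gives $\phi_1=\phi_2$. In the flux problem this says $j_1=j_2$, and the normal traces agree as well. ∎

## 5. By-products

**Mixed hypotheses.** Condition (H) is pointwise. Suppose that $S$ is split into finitely many measurable pieces, and that on each piece $M\in\Delta_2$, or $M^*\in\Delta_2$, or $A$ has a potential. Then (H) holds, so the conclusion of Theorem 1(ii) holds in both formulations. For example, a law without a potential may grow exponentially in $\Omega_1$ and logarithmically in $\Omega_2$. Such a law is covered by neither (Δ) nor (Π).

**Minimisers.** Under (Π), the point $u$ of Theorem 4 minimises $I(z)=\int(F(z)-\ell\cdot z)$ on $u_0+U$. Indeed, if $v\in u_0+U$ has $I(v)<\infty$, then $v\in K$ because $G\le F$. For $z\in C_v$, convexity gives $I(z)\le I(v)+B(z,v)\le I(v)$. By (F4) this bound extends to $Z_v$, which contains $u$.

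**The electrochemical model.** The model laws in [1] are the gradients of $\cosh|\xi|-1$, $|\xi|^2/2$ and $\exp|\xi|-|\xi|-1$. Take these functions as $M$. Their power series give $M(2\xi)\ge4M(\xi)$, whence $M^*(2\eta)\le4M^*(\eta)$. So (Δ) and (Π) both hold. This gives the existence, uniqueness and minimality asserted in [1, Theorem 1.1].

## 6. Uniqueness fails under (Π) alone

This section is not used in the proof of Theorem 1. The construction is modelled on Zhikov's checkerboard [13].

**Proposition 5.** *There is an $N$-function $M$ for which $A=\nabla M$ and $A^{-1}=\nabla M^*$ are strictly monotone and the following holds. With zero data, the potential problem has two weak solutions in $BP$, and the flux problem has two weak solutions in $BX$.*

*Proof.* Let $N=1$, $\Omega=(0,1)\times(0,2)$ with coordinates $(x,y)$, $\Gamma=\{y=1\}$ and $\Omega_1=(0,1)^2$. Let $\Gamma_D$ be the top and bottom sides. Split $\Omega_1$ into $T_-=\{y<x\}$ and $T_+=\{x<y\}$, and put $r=\max(x,y)$. Write $\nabla^\perp=(\partial_y,-\partial_x)$ and define:

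| | $q$ | $\psi$ | $\nabla q$ | $\sigma=\nabla^\perp\psi$ | $p$ |
|---|---|---|---|---|---|
| $T_-$ | $3y/x-y$ | $2-x$ | $(-3y/x^2,\ 3/x-1)$ | $(0,1)$ | $1+1/r$ |
| $T_+$ | $3-y$ | $2x/y-x$ | $(0,-1)$ | $(-2x/y^2,\ 1-2/y)$ | $1+r$ |
| $\Omega_2$ | $2-y$ | $x$ | $(0,-1)$ | $(0,-1)$ | |

Both $q$ and $\psi$ are bounded. We have $q\in W$ and $[q]=-1=\sigma\cdot n$ on $\Gamma$. The function $\psi$ is continuous in $\Omega$, equals $0$ on the left side and equals $1$ on the right side. Put $J=(\sigma,-1)$.

*The law.* On $\Omega_2$ and on $\Gamma$ let $M(\xi)=|\xi|^2/2$. On $\Omega_1$ the function $\omega=\sigma\cdot\nabla q$ lies between $1/r$ and $3/r$, and is comparable to $|\sigma||\nabla q|$. Let $L$ be the matrix with rows $\sigma/\omega$ and $\nabla^\perp q/|\nabla q|^2$. Then

$$
L\nabla q=(1,0),\qquad|\det L|=|\nabla q|^{-2},\qquad|L|\le c/|\nabla q|,\qquad|L^{-1}|\le c|\nabla q| .
$$

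With $p'=p/(p-1)$, set on $\Omega_1$

$$
M(\xi)=\frac\omega p|L\xi|^p,\qquad\text{so that}\qquad M^*(\xi)=\frac\omega{p'}\big|L^{-T}\xi/\omega\big|^{p'} .
$$

Both functions are $C^1$ and strictly convex in $\xi$. Their gradients satisfy (1), for $M$ and $M^*$ respectively, with $\alpha=1$ and $C=0$. On $\Omega_1$ we have $\nabla M(\nabla q)=\omega L^T(1,0)=\sigma$ and $M(\nabla q)+M^*(\sigma)=\omega\in L^1$. Hence $A(Dq)=J$, $q\in P$ and $J\in L^{M^*}$.

The table shows that on $\Omega_1$, for an absolute constant $c_0$,

$$
M(\xi)+M^*(\xi)\le\frac3r\Big((c_0r|\xi|)^{1+1/r}+(c_0|\xi|)^{1+r}\Big).
$$

For fixed $\xi$ the bracket is bounded, and $\int_{\{r<\delta\}}r^{-1}=2\delta$ for $0<\delta\le1$. So $M(\xi)$ and $M^*(\xi)$ are integrable, as required. Moreover, if $|z|\le\delta^{-1}\chi_{\{r<\delta\}}$, then

$$
\int \big(M(z/c_0)+M^*(z/c_0)\big)\le6\delta\,(1+\delta^{-1-\delta})\le18. \tag{7}
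$$

*Approximation.* For $\delta<1$ take a Lipschitz cutoff $0\le\kappa_\delta\le1$ that equals $0$ for $r<\delta/2$, equals $1$ for $r>\delta$, and has $|\nabla\kappa_\delta|\le2/\delta$. Put $q_\delta=\kappa_\delta q$ and $J_\delta=(\nabla^\perp(\kappa_\delta\psi),-1)$.

The field $Dq_\delta$ is bounded, so $q_\delta\in EP$. The field $\nabla^\perp(\kappa_\delta\psi)$ is bounded and divergence-free, with normal component $0$ on $\Gamma_N$ and $-1$ on $\Gamma$. Integration by parts on each $\Omega_i$ gives $J_\delta\in EX$.

By the product rule and (7), the families $Dq_\delta$ and $J_\delta$ are bounded in $L^M$ and $L^{M^*}$ respectively. As $\delta\to0$ they converge in $L^1$ to $Dq$ and $J$. Since $L^\infty$ is dense in the preduals, they also converge weak\*. Thus $q\in BP$ and $J\in BX\subset X$.

*Conclusion.* The relation $A(Dq)=J\in X$ says that $q$ is a weak solution of the potential problem with zero data. The field $A^{-1}(J)=Dq$ annihilates $EX$, being a weak\* limit of fields in $D(EP)$. So $J$ is a weak solution of the flux problem with zero data. Both are nonzero, and $0$ also solves each problem. ∎
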